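\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\boA}{\mathcal A}
\newcommand{\boE}{\mathcal E}
\newcommand{\boL}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Traveling waves at every speed below the Landau speed\\ for nonlocal Gross--Pitaevskii equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-dimensional Gross--Pitaevskii equation with a nonlocal interaction $\W$ is known to have dark solitons for almost every speed below the Landau speed $c_L$. We obtain them for \emph{every} speed below $c_L$ for three classes of interactions. The first one is defined by $\xi\wh\W'(\xi)\le 3\wh\W(\xi)$ and allows roton minima. There we show that a soliton whose density notch is positive definite exists if and only if $c<c_L$. The second one consists of all nonnegative measures for which $c_L$ equals the speed of sound. The third one consists of measures with an explicit lower bound on $\wh\W$. The proofs use a fixed point argument in a cone, and an inequality for the second variation of the action.
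\end{abstract}

\noindent{\em Keywords:} Nonlocal Gross--Pitaevskii equation, dark solitons, Landau speed, positive definite functions, Morse index.

\noindent{\em Mathematics Subject Classification:} 35Q55, 35C07, 35C08, 35J20, 47H10.

\section{Introduction}
\subsection{The problem}
A Bose gas with constant density at infinity and interaction potential $\W$ is described by
\[
i\partial_t\Psi=\partial_{xx}\Psi+\Psi\,(\W*(1-|\Psi|^2))\quad\text{in }\R\times\R .
\]
The same equation governs light beams in defocusing nonlocal media. The profile of a traveling wave $\Psi(x,t)=u(x-ct)$, with $c\ge0$, solves
\begin{equation}\label{S}\tag{$S(\W,c)$}
icu'+u''+u\,(\W*(1-|u|^2))=0\quad\text{in }\R .
\end{equation}
By a \emph{soliton} we mean a nonconstant solution in the energy space
\[
\boE(\R)=\{u\in H^1_{\rm loc}(\R): u'\in L^2(\R),\ 1-|u|^2\in L^2(\R)\}.
\]
Our standing assumption is
\begin{itemize}
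\item[(H0)] $\W$ is a real even tempered distribution and $\wh\W\in L^\infty(\R)$.
\end{itemize}
The Landau speed is the least phase velocity of linear waves,
\[
c_L^2=\operatorname*{ess\,inf}_{\xi\in\R}\big(\xi^2+2\wh\W(\xi)\big),
\]
with $c_L=0$ if the right-hand side is negative. If $\wh\W$ is continuous and $\wh\W(0)=1$, the speed of sound is $\sqrt2$ and $c_L\le\sqrt2$. Strict inequality corresponds to a roton minimum.

De Laire and Mennuni \cite{dLM} constructed solitons by minimizing the energy at fixed momentum, which does not prescribe the speed. De Laire and L\'opez-Mart\'inez \cite[Theorem 1.1]{dLLM1} then proved that solitons exist for \emph{almost every} $c\in(0,c_L)$. This formulation of their theorem is taken from \cite{dLDLM}; the restriction $c_L\le \sqrt2$ made there is removed by scaling.

Existence for every speed was obtained in \cite[Theorem 4.1]{dLLM1}, and for more potentials in \cite{dLLM2}. Besides regularity, these results require
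\begin{equation}\label{old}
\wh\W(0)=1,\qquad \wh\W\ge0,\qquad \wh\W'(\xi)\ge-m\xi\ \text{ for }\xi>0,
\end{equation}
where $m<1$ is so small that $m\|u\|_{\infty}^2<1$ follows from an a priori bound. Condition \eqref{old} forces $c_L=\sqrt2$, so it excludes rotons. It also excludes potentials, such as the soft core, whose Fourier transform changes sign. Black solitons ($c=0$), and symmetric solitons for $\W$ close to $\delta_0$, were also found in \cite{dLLM2}.

\subsection{Main results}
The first result needs neither smallness nor the absence of rotons.

\begin{theorem}\label{thm:cone}
Assume that $\wh\W\in W^{1,\infty}(\R)$ and
\begin{equation}\label{H1}
\xi\,\wh\W'(\xi)\le3\,\wh\W(\xi)\quad\text{for a.e. }\xi>0 .
\end{equation}
Let $c\ge0$. Then \eqref{S} has a soliton $u$ such that $\eta=1-|u|^2$ satisfies $\wh\eta\ge0$ if and only if $c<c_L$. Every such soliton satisfies $\wh\eta>0$. In particular, $\eta$ is even and $|\eta(x)|<\eta(0)\le1$ for $x\ne0$.
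\end{theorem}

Condition \eqref{H1} says that $\wh\W(\xi)/\xi^3$ is nonincreasing on $(0,\infty)$. It implies $\wh\W\ge0$, and it holds whenever $\wh\W$ is nonnegative and nonincreasing on $(0,\infty)$. The theorem does not exclude solitons with $c\ge c_L$ and sign-changing $\wh\eta$; see \cite{dLDLM} for numerical experiments in that range.

The second result concerns purely repulsive interactions, and $\wh\W$ may change sign.

\begin{theorem}\label{thm:pos}
Let $\W$ be an even probability measure with $\int x^2d\W\le1$. Then \eqref{S} has a soliton for every $c\in(0,\sqrt2)$.
\end{theorem}

The moment condition is equivalent to $\wh\W\ge1-\xi^2/2$, by the inequality $\cos y\ge1-y^2/2$ and Fatou's lemma. So Theorem~\ref{thm:pos} covers all nonnegative potentials whose Landau speed is the speed of sound. The third result allows attractive parts, with no condition on $\wh\W'$.

\begin{theorem}\label{thm:lower}
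Let $\W$ be an even finite signed measure with $\sigma=\inf\wh\W>0$. Then \eqref{S} has a soliton for every $c>0$ such that
\begin{equation}\label{H3}
2\wh\W(\xi)>\frac{c^4}{c^2+\xi^2}\quad\text{for all }\xi\in\R .
\end{equation}
This includes every $c\in(0,\sqrt{2\sigma})$. It includes every $c\in(0,\sqrt2)$ if $\wh\W(\xi)\ge 2/(2+\xi^2)$ on $\R$.
\end{theorem}

The natural conjecture is that (H0) alone gives a soliton for every $c\in(0,c_L)$. We neither prove nor disprove it. In that generality we only obtain the following refinement of \cite[Theorem 1.1]{dLLM1}.

\begin{proposition}\label{prop:general}
Under {\rm(H0)}, solitons exist for all $c$ in an open subset of $(0,c_L)$ of full measure.
\end{proposition}

To prove Theorem~\ref{thm:cone}, we observe that the identities in \cite[Proposition 2.2]{dLLM1} combine into a quadratic equation for $\wh\eta$, whose kernel is nonnegative under \eqref{H1}. Fixed points in cones and positivity of the Fourier transform are classical tools for solitary waves; see Benjamin, Bona and Bose \cite{BBB} and Albert \cite{Albert}. Here $\wh\eta$ is not monotone in general, and compactness comes from positive definiteness alone: a last bump far from the origin would contradict the quadratic equation.

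For Theorems~\ref{thm:pos} and \ref{thm:lower}, we bound the energy of periodic mountain pass solutions through their Morse index. Morse index information was used for the local equation by Bellazzini and Ruiz \cite{BR}. Gui, Lai, Qin and Wei \cite{GLQW} recently turned it into an energy bound, and thereby reached every subsonic speed in the plane. Their argument rests on a classification of the stable solutions of an ODE, which is not available here. We use instead an explicit inequality for the second variation, Proposition~\ref{prop:unstable}.

\subsection{Examples}
The following potentials were all considered in \cite{dLLM1}, where solitons were found for almost every speed. For (v), all speeds were reached there when $\lambda$ is small.

\begin{corollary}\label{cor:ex}
In each case below, \eqref{S} has a soliton for every $c\in(0,c_L)$.
\begin{itemize}
\item[(i)] Gaussian: $\wh\W=e^{-\lambda\xi^2}$, with any $\lambda>0$. Here $c_L^2=2$ if $\lambda\le1/2$, and $c_L^2=(1+\ln2\lambda)/\lambda$ otherwise.
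\item[(ii)] Bochner--Riesz: $\wh\W=(1-\kappa\xi^2)^+$, with any $\kappa>0$. Here $c_L^2=\min\{2,1/\kappa\}$.
\item[(iii)] Roton--maxon: $\wh\W=(1-36\xi^2+2687\xi^4)e^{-30\xi^2}$. Here $c_L\approx0.596$, see \cite{dLDLM}.
\item[(iv)] Soft core: $\W=\frac1{2\lambda}\mathbf 1_{(-\lambda,\lambda)}$, with $0<\lambda\le\sqrt3$. Here $c_L=\sqrt2$.
\item[(v)] $\W=2\delta_0-\frac12(\delta_\lambda+\delta_{-\lambda})$, with any $\lambda>0$. Here $c_L=\sqrt2$.
\end{itemize}
\end{corollary}

The soft core with $\lambda>\sqrt3$ is an instance of the conjecture that our three theorems do not cover.

\subsection{Notation}
We use $\wh g(\xi)=\int e^{-ix\xi}g(x)dx$, and $\|\cdot\|_p$ is the $L^p$ norm. We set $a=2\wh\W$ and
\[
M(\xi)=\xi^2+a(\xi)-c^2 .
\]
If $0\le c<c_L$, then $M\ge m(1+\xi^2)$ a.e.\ for some $m>0$. We denote by $\boA$ the set of even functions $a\in W^{1,\infty}(\R)$ with $\xi a'\le3a$ a.e.

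\section{Some identities}
For $a\in\boA$ and $\xi_1+\xi_2\ne0$, we define
\[
k(\xi_1,\xi_2)=\frac{a(\xi_1)+a(\xi_2)}2+\frac{\xi_2a(\xi_1)+\xi_1a(\xi_2)}{2(\xi_1+\xi_2)} .
\]

\begin{lemma}\label{lem:kernel}
We have $0\le k\le\frac32\|a\|_\infty+\frac12\|a'\|_\infty\min\{|\xi_1|,|\xi_2|\}$. If $a$ is constant outside a compact set, then $k$ is bounded. Replacing $a$ by $a+\tau$ replaces $k$ by $k+\frac32\tau$.
\end{lemma}

\begin{proof}
All assertions except $k\ge0$ follow from the symmetry of $k$ and from
\[
\frac{\xi_2a(\xi_1)+\xi_1a(\xi_2)}{\xi_1+\xi_2}=a(\xi_1)+\xi_1\frac{a(\xi_2)-a(-\xi_1)}{\xi_1+\xi_2}.
\]
Since $a/\xi^3$ decreases to $0$, we have $a\ge0$. Hence $k\ge0$ when $\xi_1\xi_2\ge0$. Otherwise, by symmetry, we may take $\xi_1=rb$ and $\xi_2=-b$, with $b>0$ and $r>1$. Then
\[
2(r-1)k=(r-2)a(rb)+(2r-1)a(b).
\]
This is nonnegative if $r\ge2$. If $r<2$, the bound $a(rb)\le r^3a(b)$ shows that it is at least
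$(r^4-2r^3+2r-1)a(b)=(r-1)^3(r+1)a(b)\ge0$.
\end{proof}

Let $f$ be real and even, with $(1+|\xi|)f\in L^1(\R)$. We associate with it
\begin{gather*}
B(f)(\xi)=\int k(\xi_1,\xi-\xi_1)f(\xi_1)f(\xi-\xi_1)\,d\xi_1,\\
\eta=\int e^{ix\xi}f\,d\xi,\quad U=\int e^{ix\xi}af\,d\xi,\quad F=\int e^{ix\xi}B(f)\,d\xi,\quad K=\frac{F-U\eta}2 .
\end{gather*}
The functions $\eta,\eta',U,F,K$ are real, continuous, and tend to $0$ at infinity. Differentiating under the integral sign gives $K'=\frac12U\eta'$.

For $\ve\ge0$, let $\chi_\ve(x)=e^{-\ve x^2}$. Let $G_\ve$ be the probability measure with Fourier transform $\chi_\ve$, so that $G_0=\delta_0$. We study the equation
\begin{equation}\label{E}\tag{$E_{a,\ve}$}
Mf=G_\ve*B(f).
\end{equation}
A solution satisfies $\xi^2f\in L^1$, and \eqref{E} is equivalent to
\begin{equation}\label{sys}
-\eta''+U-c^2\eta=\chi_\ve(U\eta+2K),\qquad K'=\tfrac12U\eta' .
\end{equation}
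Multiplying the first equation by $2\eta'$ gives $(4K-\eta'^2-c^2\eta^2)'=4\chi_\ve(K\eta)'$. Thus, whenever \eqref{sys} holds and $\eta,\eta',K\to0$ at $+\infty$,
\begin{equation}\label{first}
4K=\eta'^2+c^2\eta^2+4\chi_\ve K\eta+4\int_x^\infty\chi_\ve'K\eta .
\end{equation}

\begin{lemma}\label{lem:equiv}
Let $a=2\wh\W\in\boA$. If $f\ne0$ solves $(E_{a,0})$ and $\eta\in H^1(\R)$, then $\eta=1-|u|^2$ for a soliton $u$ of \eqref{S}. In particular, $\eta\le1$. Conversely, if $u$ is a soliton and $\eta=1-|u|^2$ is even, then $f=\wh\eta/2\pi$ solves $(E_{a,0})$, with $K=|u'|^2$.
\end{lemma}

\begin{proof}
Pick $x_0$ with $\eta(x_0)<1$, and solve the linear equation $u''+icu'+\frac12Uu=0$ with
\[
u(x_0)=\sqrt{1-\eta(x_0)},\qquad u'(x_0)=\frac{ic\eta(x_0)-\eta'(x_0)}{2u(x_0)} .
\]
Put $\tilde\eta=1-|u|^2$ and $\tilde K=|u'|^2$. The function $\operatorname{Im}(\bar uu')-\frac c2\tilde\eta$ is constant and vanishes at $x_0$. It follows that $(\tilde\eta,\tilde K)$ solves \eqref{sys} with $\ve=0$ and the same $U$.

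For given $U$, this is a linear system of ODEs. By \eqref{first}, the triples $(\tilde\eta,\tilde\eta',\tilde K)$ and $(\eta,\eta',K)$ agree at $x_0$, hence everywhere. As $U=2\W*\eta$, the function $u$ solves \eqref{S}. Finally, \eqref{first} gives $|u'|^2\le\eta'^2+c^2\eta^2$ near infinity, so $u\in\boE(\R)$.

Conversely, by \cite[Lemma 2.1 and Proposition 2.2]{dLLM1}, $\eta$ and $u'$ belong to every $H^j(\R)$, and \eqref{sys} holds with $\ve=0$, $U=2\W*\eta$ and $|u'|^2$ in place of $K$. The functions $K$ and $|u'|^2$ have the same derivative and vanish at infinity, so they coincide.
\end{proof}

\section{Existence in the cone of positive definite functions}
\subsection{The regularized equation}

\begin{lemma}\label{lem:schauder}
Let $a\in\boA$ be such that $M\ge m(1+\xi^2)$ and $0<k_0\le k\le k_1<\infty$. For every $\ve\in(0,1]$, equation \eqref{E} has a nonzero solution $f\ge0$, with $\|f\|_1$ bounded independently of $\ve$.
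\end{lemma}

\begin{proof}
For an integer $R\ge1$, consider the closed convex set
\[
\mathcal C=\Big\{g\in L^1(\R): g\text{ even},\ g\ge0,\ \int g=1,\ \int\xi^2g\le R^2\Big\},
\]
and let $N(g)=M^{-1}\,(G_\ve*B(g))$. For $g\in\mathcal C$, the function $N(g)$ is even and nonnegative, and $\int\xi^2N(g)\le k_1/m$.

There is $\gamma>0$, independent of $\ve\le1$, such that $k_0\,G_\ve*M^{-1}\ge\gamma$ on $[-1,1]$. At least $3/4$ of the mass of $g$ lies in $[-2R,2R]$, a union of $4R$ unit intervals $I_i$. Since $g$ is even,
\[
\|N(g)\|_1\ge\gamma\iint_{|\xi_1-\xi_2|\le1}g(\xi_1)g(\xi_2)\ge\gamma\sum_i\Big(\int_{I_i}g\Big)^2\ge\frac{\gamma}{8R}.
\]
Fix $R\ge8k_1/(m\gamma)$. Then $g\mapsto N(g)/\|N(g)\|_1$ maps $\mathcal C$ continuously into itself. Its range is relatively compact in $L^1$, since $G_\ve*B(\mathcal C)$ is bounded in $W^{1,\infty}$ and $M^{-1}\in L^1$.

Schauder's theorem provides a fixed point $g$. As $N$ is quadratic, $f=g/\|N(g)\|_1$ solves \eqref{E}, and $\|f\|_1\le8R/\gamma$.
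\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Let $\{a_j\}\subset\boA$ be bounded in $W^{1,\infty}$ and converge locally uniformly to $a\in\boA$. Assume that $M_j\ge m(1+\xi^2)$ for all $j$. Let $0\le\ve_j\to0$, and let $f_j\ge0$ be nonzero solutions to $(E_{a_j,\ve_j})$ with $\sup_j\|f_j\|_1<\infty$. Then $(E_{a,0})$ has a nonzero solution $f\ge0$ with $\eta\in H^1(\R)$.
\end{proposition}

\begin{proof}
Quantities associated with $f_j$ carry the index $j$, and $\chi_j=\chi_{\ve_j}$. We pass to subsequences without mention.

\emph{Step 1: uniform bounds.} Integrating the equation and using Lemma~\ref{lem:kernel},
\[
m\int(1+\xi^2)f_j\le\int B(f_j)\le C\|f_j\|_1\int(1+|\xi|)f_j .
\]
This yields $\eta_j(0)=\|f_j\|_1\ge\delta_0>0$. With the Cauchy--Schwarz inequality, it also yields
\begin{equation}\label{moment}
\int(1+\xi^2)f_j+\|F_j\|_\infty\le C .
\end{equation}
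Define $\boL_j$ by $\wh{\boL_j}=1/M_j$, and put $\Theta_j=|\boL_j|+|\boL_j'|$. The functions $1/M_j$ and $\xi/M_j$ are bounded in $H^1$, so $(1+|x|)\Theta_j$ is bounded in $L^2$. Hence, for some $A>0$,
\begin{equation}\label{theta}
\|\Theta_j\|_1\le A,\qquad\int_{|x|>r}\Theta_j\le Cr^{-1/2},\qquad|\eta_j|+|\eta_j'|\le\Theta_j*|F_j| .
\end{equation}
The last bound comes from $\eta_j=\boL_j*(\chi_jF_j)$.

\emph{Step 2: decay beyond the last bump.} Fix $0<\delta\le\min\{\delta_0,1/4\}$ with $A(2+c^2)\delta\le1/2$. Define
\[
x_j=\max\{x\ge0:|\eta_j|+|\eta_j'|+|U_j|\ge\delta\},\qquad s_j(x)=\sup_{[x,\infty)}(|\eta_j|+|\eta_j'|).
\]
Let $x\ge x_j$. Since $\chi_j(x)+\int_x^\infty|\chi_j'|\le2$ and $\delta\le1/4$, identity \eqref{first} gives
\begin{equation}\label{Kbound}
2\sup_{[x,\infty)}|K_j|\le(1+c^2)\delta s_j(x),\qquad\text{so that}\quad\sup_{[x,\infty)}|F_j|\le(2+c^2)\delta s_j(x).
\end{equation}
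The function $\omega(r)=\sup_js_j(x_j+r)$ is bounded and nonincreasing. By \eqref{moment}, \eqref{theta} and \eqref{Kbound}, it satisfies $\omega(2r)\le\frac12\omega(r)+Cr^{-1/2}$. Therefore
\begin{equation}\label{omega}
\omega(r)\to0\quad\text{as }r\to\infty .
\end{equation}

\emph{Step 3: the sequence $\{x_j\}$ is bounded.} Suppose that $x_j\to\infty$. By \eqref{moment}, there are finite measures $\mu\ge0$ and $\nu$ such that
\[
f_j\,d\xi\rightharpoonup\mu,\qquad e^{ix_j\xi}f_j\,d\xi\rightharpoonup\nu,
\]
against all continuous functions that are $O(1+|\xi|)$. Testing with $1$, $i\xi$ and $a$, the definition of $x_j$ shows that $\nu\ne0$. By \eqref{omega}, $\int e^{ix\xi}d\nu=\lim_j\eta_j(x_j+x)$ tends to $0$ as $x\to+\infty$. Averaging in $x$ gives $\nu(\{0\})=0$.

Again by \eqref{omega}, $\eta_j(2x_j+\cdot)\to0$ pointwise and boundedly. Thus $\int\varphi\,e^{2ix_j\xi}f_j\to0$ for $\varphi\in C_c^\infty(\R)$. For $\varphi\ge0$ and $\alpha\in\R$, we have
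\[
\Big(\int\varphi\cos(x_j\xi+\alpha)f_j\Big)^2\le\int\varphi f_j\int\varphi\,\frac{1+\cos(2x_j\xi+2\alpha)}2f_j\longrightarrow\frac12\Big(\int\varphi\,d\mu\Big)^2 .
\]
Consequently, the least constant $\theta$ such that $|\nu|\le\theta\mu$ satisfies $0<\theta\le1/\sqrt2$.

We now pass to the limit in the equation. Write $\varphi\in C_c^\infty(\R\setminus\{0\})$ as $\varphi(\xi)=\int h(x)e^{ix\xi}dx$. Since $\|\chi_j'\|_\infty\to0$ and $F_j$ is bounded, we have, uniformly in $y\in\R$,
\begin{align*}
\int\varphi\,e^{iy\xi}M_jf_j&=\int h(x)(\chi_jF_j)(y+x)\,dx\\
&=\chi_j(y)\iint\varphi(\xi_1+\xi_2)\,k_j\,e^{iy(\xi_1+\xi_2)}f_j(\xi_1)f_j(\xi_2)+o(1).
\end{align*}
The functions $\varphi(\xi_1+\xi_2)k_j$ are continuous, are uniformly $O(1+|\xi_1|)$, and converge locally uniformly. Take $y=0$ and $y=x_j$, and let $\beta=\lim\chi_j(x_j)\in[0,1]$. We obtain
\[
\int\varphi M\,d\mu=\iint\varphi(\xi_1+\xi_2)\,k\,d\mu\,d\mu,\qquad
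\int\varphi M\,d\nu=\beta\iint\varphi(\xi_1+\xi_2)\,k\,d\nu\,d\nu .
\]
As $k\ge0$, it follows that $M|\nu|\le\theta^2M\mu$ on $\R\setminus\{0\}$. Since $M>0$ and $\nu(\{0\})=0$, we get $|\nu|\le\theta^2\mu$. This contradicts the minimality of $\theta$.

\emph{Step 4: the limit.} Let $X=\sup_jx_j$ and $f_j\,d\xi\rightharpoonup\mu$. Put $\eta=\int e^{ix\xi}d\mu$ and $U=\int e^{ix\xi}a\,d\mu$. Then $\eta_j$, $\eta_j'$, $U_j$ converge boundedly to $\eta$, $\eta'$, $U$, and $K_j$ converges locally uniformly to some $K$. The limits solve \eqref{sys} with $\ve=0$, and $\eta(0)\ge\delta_0$. By \eqref{Kbound}, \eqref{omega} and parity, $\eta$, $\eta'$ and $K$ vanish at infinity.

Let $g=|\eta|+|\eta'|$ and $F=U\eta+2K$. For $|x|\ge X$ we have $g+|U|\le\delta$, and \eqref{first} gives $|F|\le(2+c^2)\delta g$. Moreover, $\Theta_j\to\Theta=|\boL|+|\boL'|$ in $L^2$ by dominated convergence of the symbols, and hence in $L^1$ by \eqref{theta}. Therefore
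\[
g\le C\,\Theta*\mathbf 1_{[-X,X]}+\frac1{2A}\Theta*g .
\]
Since $g$ is bounded and $\|\Theta\|_1\le A$, iterating this inequality shows that $g\in L^1$.

Thus $\eta\in H^1$ and $\mu=f\,d\xi$, with $f=\wh\eta/2\pi\ge0$. The function $K$ is the one associated with $f$, because both have the same derivative and vanish at infinity. So $f$ solves $(E_{a,0})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $c<c_L$. For $0<\tau\le1/(c+1)$, set
\[
a_\tau(\xi)=a(\min\{|\xi|,1/\tau\})+\tau .
\]
These functions belong to $\boA$, are bounded in $W^{1,\infty}$, and converge locally uniformly to $a$ as $\tau\to0$. They satisfy $\xi^2+a_\tau-c^2\ge m(1+\xi^2)$, with $m>0$ independent of $\tau$. By Lemma~\ref{lem:kernel}, their kernels are bounded above, and bounded below by $3\tau/2$.

For fixed $\tau$, Lemma~\ref{lem:schauder} and Proposition~\ref{prop:compact} provide a nonzero solution $f_\tau\ge0$ to $(E_{a_\tau,0})$, with $\eta_\tau\in H^1$. By Lemma~\ref{lem:equiv}, $\|f_\tau\|_1=\eta_\tau(0)\le1$. We can therefore apply Proposition~\ref{prop:compact} a second time, with $\ve_j=0$ and $\tau_j\to0$. Lemma~\ref{lem:equiv} turns the resulting solution into a soliton with $\wh\eta\ge0$.

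Conversely, let $u$ be a soliton with $f=\wh\eta/2\pi\ge0$. Then $\eta$ is even, and $F=U\eta+2|u'|^2$ is integrable. So $b=\wh F/2\pi$ is continuous and even, $Mf=b$ a.e., and $b(0)>0$ because $a\ge0$. For every $\xi\ne0$,
\[
b(\xi)=B(f)(\xi)=((af)*f)(\xi)+\xi^{-1}((af)*(\xi f))(\xi),
\]
since both sides are continuous there.

As $M$ is locally Lipschitz and $f\in L^2$, every zero of $M$ is a zero of $b$. Hence $M(0)\ne0$. Then $f\ge0$ forces $M(0)>0$, so that $a(0)>0$. If $b$ had a first positive zero $\xi_0$, then $f>0$ a.e.\ on $(0,\xi_0)$, and $k\ge0$ would give
\[
b(\xi_0)\ge\frac12\int_0^{\xi_0}a(\xi)f(\xi)f(\xi_0-\xi)\,d\xi>0,
\]
which is absurd. Thus $b>0$ and $M>0$ on $\R$. This means that $c<c_L$ and $f>0$. The last assertion follows from $\eta(x)=\int\cos(x\xi)f\,d\xi$.
\end{proof}

\section{Existence for finite measures}
We prove Theorems~\ref{thm:pos} and \ref{thm:lower} together, and refer to their hypotheses as case (I) and case (II), respectively. The speed $c$ is fixed. In both cases $0<c<c_L$; in case (II) this follows from $c^4/(c^2+\xi^2)\ge c^2-\xi^2$.

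We work on $\T_L=\R/L\mathbb Z$, where convolution with $\W$ is the Fourier multiplier $\wh\W$. For a positive function $n\in H^1(\T_L)$, we write
\[
\rho=\sqrt n,\qquad\eta=1-n,\qquad U=2\W*\eta .
\]
Up to a factor $8$, the action of \cite{dLLM1} reads
\[
J(n)=\int_{\T_L}\Big(\frac{n'^2-c^2\eta^2}n+U\eta\Big)dx .
\]
Its critical points are smooth and solve
\begin{equation}\label{rho}
-\rho''+\frac{c^2}4\Big(\frac1{\rho^3}-\rho\Big)=\rho\,(\W*(1-\rho^2)).
\end{equation}
Half of its second variation, extended to complex functions, is
\[
Q(g)=\int_{\T_L}\Big(n\,|(g/n)'|^2-\frac{c^2|g|^2}{n^3}+2(\W*g)\bar g\Big)dx .
\]

\subsection{Periodic solutions}
We use the following theorem of Lazer and Solimini \cite{LS}; see also \cite[Chapter 10]{Gh}. Let $\mathcal J$ be a $C^2$ functional on a Hilbert space that satisfies the Palais--Smale condition and has a Fredholm Hessian at its critical points. Let $\gamma$ be the min-max level over the paths joining two given points. If $\gamma$ exceeds the values of $\mathcal J$ at these two points, then there is a critical point at level $\gamma$ with Morse index at most one.

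\begin{lemma}\label{lem:mp}
There is $C>0$ such that, for all large $L$, equation \eqref{rho} has a positive $L$-periodic solution with $0<J(n)\le C$ for which $Q$ has at most one negative eigenvalue.
\end{lemma}

\begin{proof}
The functional $\mathcal J(\varphi)=J(e^\varphi)$ is smooth on $H^1(\T_L)$. Its Hessian is a compact perturbation of a coercive form. At a critical point, it is the form $g\mapsto2Q(ng)$. Since $M\ge m(1+\xi^2)$, we have $\mathcal J(\varphi)\ge\frac m2\|\varphi\|_{H^1}^2$ near $0$.

Next, $J(n)\le\int\big((n'^2-c^2\eta^2)/n+\|a\|_\infty\eta^2\big)$. The right-hand side is negative for a fixed smooth function $n_*>0$ that equals a small constant on a long interval and equals $1$ outside a compact set. The path $t\log n_*$, $t\in[0,1]$, bounds the mountain pass level independently of $L$.

It remains to check the Palais--Smale condition for fixed $L$. Along a Palais--Smale sequence, testing with the constant function $1$ gives
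\begin{equation}\label{PS}
4\int\rho'^2+c^2\int\frac1n+4\int n\,(\W*n)=(c^2+4\wh\W(0))\int n+o(1).
\end{equation}
In case (II), $\int n(\W*n)\ge\sigma L^{-1}(\int n)^2$. In case (I), \eqref{PS} implies $\int\rho'^2\le\frac32\int n+o(1)$. The Cauchy--Schwarz inequality and $\wh\W\ge1-\xi^2/2$ then give
\[
\Big(L\int n\,(\W*n)\Big)^{1/2}\ge\int\rho\,(\W*\rho)\ge\int\rho^2-\frac12\int\rho'^2\ge\frac14\int n-o(1).
\]
In both cases, all the terms in \eqref{PS} are bounded. As $2|\varphi'|\le4\rho'^2+1/n$, the sequence is bounded in $L^\infty$, and then in $H^1$. Testing with the difference between $\varphi$ and its weak limit yields strong convergence.
\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{lem:bounds}
There is $C>0$ such that every positive periodic solution to \eqref{rho}, of any period, satisfies $C^{-1}\le n\le C$. In case {\rm(I)}, moreover, $n\le13/3$.
\end{lemma}

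\begin{proof}
We regard $\rho$ as a function on $\R$. With $\ell=\wh\W(0)+c^2/4$, equation \eqref{rho} gives
\begin{equation}\label{sub}
-\rho''\le\rho\,(\ell-\W*\rho^2).
\end{equation}

\emph{Case} (I). Let $y=\W*\rho$ and $D=\max(-\rho'')\ge0$. Since $\ell\le3/2$, Jensen's inequality gives $-\rho''\le\rho(\frac32-y^2)$. Since $\W$ is even with second moment at most $1$, Taylor's formula gives $\rho\le y+D/2$.

At a point where $-\rho''=D$, we get $y^2\le3/2$ and $D\le(y+D/2)(\frac32-y^2)$. Hence
\[
D(1+2y^2)\le6y-4y^3\le3y+1\le\tfrac{17}{10}(1+2y^2),
\]
where we used $4y^3-3y+1=(2y-1)^2(y+1)$. So $D\le17/10$. At a maximum point of $\rho$ we also have $y^2\le3/2$. Therefore $n\le(\sqrt{3/2}+17/20)^2<13/3$.

\emph{Case} (II). Let $\chi(x)=(1-|x-x_0|/R)^+$ and $\Sigma=\sup_{x_0}\int\chi^2n^2$. The integral of $n^2$ over any interval of length $2R$ is at most $8\Sigma$. Consequently,
\[
\Big|\int\chi^2n\,(\W*n)-\int\chi n\,(\W*(\chi n))\Big|\le\sqrt8\,\Sigma\int\min\{1,|t|/R\}\,d|\W|(t)\le\frac\sigma2\Sigma,
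\]
once $R$ is fixed large enough. Multiplying \eqref{sub} by $\chi^2\rho$ and using $\wh\W\ge\sigma$, we find
\[
\int((\chi\rho)')^2+\sigma\int\chi^2n^2\le\frac\sigma2\Sigma+\int(\ell\chi^2+\chi'^2)n\le\frac\sigma2\Sigma+C\sqrt \Sigma .
\]
Taking the supremum over $x_0$ bounds $\Sigma$. Then $n(x_0)\le R\int((\chi\rho)')^2\le C$.

\emph{Lower bound.} In both cases, $U$ is now bounded. The function $v=\rho\exp(\frac{ic}2\int_0^xn^{-1})$ solves $v''+(\frac{c^2}4+\frac U2)v=0$. Thus $v$ and $v''$ are uniformly bounded, and so is $v'$. Since $|v'|\ge c/(2\rho)$, the proof is complete.
\end{proof}

\subsection{An inequality for the second variation}
The key estimate says that a solution with large $L^2$ norm and bounded action is strongly unstable in the direction $\eta$.

\begin{proposition}\label{prop:unstable}
There is $\ve>0$, independent of $L$, such that the solutions of Lemma~\ref{lem:mp} satisfy
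\[
c^2Q(\eta)\le30\,J(n)-\ve\int_{\T_L}\eta^2dx .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a change of variables.} Let $ds=dx/n$ and $z=1/n-1=\eta/n$. All integrals are over one period. Equation \eqref{rho} becomes
\[
U=(1+z)z_{ss}-\tfrac12z_s^2+\tfrac{c^2}2z(z+2),\qquad\text{so that}\quad U_s=(1+z)(z_{sss}+c^2z_s).
\]
Put $\Gamma=z_s^2-c^2z^2$, $P=\int U\eta\,dx$ and $P_1=\int U'\eta'dx$. Since $\eta_s=n^2z_s$, integration by parts gives
\begin{equation}\label{P}
P=-\frac12\int\Gamma\,(n+n^2)\,ds,\qquad P_1=\int(c^2z_s^2-z_{ss}^2)\,ds .
\end{equation}
Directly from the definitions,
\begin{gather*}
J=\int\Gamma n^2ds+P,\qquad Q(\eta)=\int\Gamma\,ds+P,\\
\int\eta^2dx=\int n^3z^2ds,\qquad\int\eta'^2dx=\int n^3z_s^2\,ds .
\end{gather*}
Hence, for any real numbers $p_0,p_1,p_2$,
\begin{equation}\label{comb}
\int\Gamma\,(p_0+p_1n+p_2n^2)\,ds=p_0Q(\eta)-(p_0+p_1+p_2)P+(p_2-p_1)J .
\end{equation}

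\emph{Step 2: a lower bound for $\int z_{ss}^2$.} Let $Y=z_{ss}-\frac13nz_s^2$. Since $n_s=-n^2z_s$, we have $\int nz_s^2z_{ss}=\frac13\int n^2z_s^4$. Thus $\int Y^2=\int z_{ss}^2-\frac19\int n^2z_s^4\le\int z_{ss}^2$.

For a $C^1$ function $\Phi(n)$, we integrate $Y^2\ge-2\Phi Y-\Phi^2$ and obtain
\begin{equation}\label{rellich}
\int z_{ss}^2\,ds\ge\int\big(2(\mathcal D\Phi)z_s^2-\Phi^2\big)ds,\qquad\mathcal D\Phi=-n^2\frac{d\Phi}{dn}+\frac n3\Phi .
\end{equation}
We will take $\Phi=(1-n)^2S(n)/n$. Then $\Phi^2=(1-n)^2S^2z^2$ and
\[
\mathcal D\Phi=(1-n)\Big[\Big(\frac43+\frac23n\Big)S-n(1-n)\frac{dS}{dn}\Big].
\]

\emph{Step 3: case} (II). Apply \eqref{comb} with $(p_0,p_1,p_2)=c^2(1,-1,-1)$, and add $P_1-c^4\int\eta^2dx$. This gives
\[
c^2Q(\eta)+\Big[c^2P+P_1-c^4\!\int\eta^2dx\Big]=\int\big(c^2(1-n)(2+n)z_s^2-z_{ss}^2-c^4(1-n)^2(1+n)z^2\big)ds .
\]
For $S=\frac34c^2$, we have $2\mathcal D\Phi=c^2(1-n)(2+n)$ and $\Phi^2=\frac9{16}c^4(1-n)^2z^2$. So the right-hand side is nonpositive, by \eqref{rellich}.

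The bracket is the quadratic form in $\eta$ with symbol $(c^2+\xi^2)a-c^4$. This symbol is continuous, positive by \eqref{H3}, and tends to infinity. The bracket is therefore at least $\ve\int\eta^2dx$, and the claim follows since $J>0$.

\emph{Step 4: case} (I). We first note that
\[
\cos y\ge\frac{12-5y^2}{12+y^2}\quad\text{for all }y\in\R .
\]
For $y^2\ge6$, the right-hand side is at most $-1$. For $y^2\le6$, use $\cos y\ge1-\frac{y^2}2+\frac{y^4}{24}-\frac{y^6}{720}$. The right-hand side is a convex decreasing function of $y^2$, so Jensen's inequality gives $(12+\xi^2)a\ge24-10\xi^2$. Consequently,
\[
Z:=12P+P_1-\int(24\eta^2-10\eta'^2)\,dx\ge0 .
\]
Let $\tau=c^2/2\in(0,1)$, and apply \eqref{comb} with $(p_0,p_1,p_2)=(2\tau,8\tau,-12-10\tau)$. We get
\begin{equation}\label{caseI}
c^2Q(\eta)+Z-(12+18\tau)J=\int(2\phi z_s^2-z_{ss}^2-4\psi z^2)\,ds,
\end{equation}
where
\begin{align*}
\phi&=\tau(1-n)(2+6n-5n^2)+(1-\tau)n^2(5n-6),\\
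\psi&=\tau^2(1-n)^2(1+6n)+6(1-\tau)n^2\big(n-\tau(1-n)\big).
\end{align*}
We choose
\[
S=\tau\big(2+2n-\tfrac52n^2\big)\ \text{ for }n\le1,\qquad S=\tfrac92\tau-3n\ \text{ for }n>1 .
\]
The function $\Phi$ is $C^1$, because it vanishes to second order at $n=1$. Expanding,
\[
\mathcal D\Phi-\phi=\begin{cases}\frac23\tau(1-n)^2(1-5n+10n^2)+(1-\tau)n^2(6-5n),&n\le1,\\[2pt]4\tau(1-n)^2+(1-\tau)n(2n-1),&n>1,\end{cases}
\]
which is nonnegative. By \eqref{rellich}, the right-hand side of \eqref{caseI} is at most $-4\int\Delta(n)z^2ds$, where
\[
\Delta=\psi-\tfrac14(1-n)^2S^2 .
\]
The function $\Delta$ is continuous. We claim that it is positive on $(0,13/3]$.

For $n<1$, we have $0<S\le2\tau(1+n)$ and $n(n-\tau(1-n))\ge-\frac14\tau^2(1-n)^2$. Hence
\[
\Delta\ge\tau^2(1-n)^2\,n\,\big(4-n-\tfrac32\big)>0 .
\]
For $1\le n\le13/3$, put $q=\frac94(n-1)^2$, and note that $q<6n$. Then
\[
\Delta=\tau^2(n-1)^2\Big[1+6n-\tfrac94\big(n-\tfrac32\big)^2\Big]+2\tau(1-\tau)n\Big[6n\big(n-\tfrac12\big)-q\big(n-\tfrac32\big)\Big]+(1-\tau)^2n^2[6n-q],
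\]
and the three brackets are positive. This proves the claim.

By Lemma~\ref{lem:bounds}, $n$ takes its values in a fixed compact subset of $(0,13/3]$. So $4\int\Delta z^2ds\ge\ve\int\eta^2dx$, and the result follows from \eqref{caseI}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorems~\ref{thm:pos} and \ref{thm:lower}]
Consider the solutions of Lemma~\ref{lem:mp}. All constants below are independent of $L$. We first bound $\|\eta\|_2$.

By Lemma~\ref{lem:bounds}, $Q(g)\ge-C_0\|g\|_2^2$. Since $Q$ has at most one negative eigenvalue, its first normalized eigenfunction $e$, which we take real, satisfies
\[
Q(g)\ge-C_0\Big|\int ge\Big|^2\quad\text{for all }g\in H^1(\T_L;\mathbb C).
\]
For $\zeta\in\frac{2\pi}L\mathbb Z$, we have
\[
Q(\eta e^{i\zeta x})\le Q(\eta)+\big(C\zeta^2+\|a(\cdot+\zeta)-a\|_\infty\big)\|\eta\|_2^2 .
\]
The function $a$ is uniformly continuous. By Proposition~\ref{prop:unstable}, there is therefore $\zeta_0>0$ such that
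\[
c^2Q(\eta e^{i\zeta x})\le C-\frac\ve2\|\eta\|_2^2\quad\text{for }0\le\zeta\le\zeta_0 .
\]
There are at least $\zeta_0L/2\pi$ such frequencies $\zeta$. Bessel's inequality gives $\sum_\zeta|\int\eta\,e\,e^{i\zeta x}|^2\le L\|\eta\|_\infty^2$. Hence one of them satisfies $Q(\eta e^{i\zeta x})\ge-2\pi C_0\|\eta\|_\infty^2/\zeta_0$, and we conclude that $\|\eta\|_2\le C$.

In the variable $x$, the first identity in \eqref{P} reads
\[
P+\int(\eta'^2-c^2\eta^2)\frac{1+n}{2n^2}\,dx=0 .
\]
This implies $\|\eta\|_{H^1}\le C$. It also implies
\[
m\|\eta\|_{H^1}^2\le\int(\eta'^2-c^2\eta^2)\Big(1-\frac{1+n}{2n^2}\Big)dx\le C\|\eta\|_\infty\|\eta\|_{H^1}^2 .
\]
Since $J(n)>0$, we have $\eta\ne0$. After a translation, we may thus assume that $|\eta(0)|\ge1/C$.

By \eqref{rho} and Lemma~\ref{lem:bounds}, the functions $\rho$ are bounded in $C^3(\R)$. Along a sequence $L\to\infty$, they converge in $C^2_{\rm loc}$ to a function $\rho_\infty\ge1/C$ with $\rho_\infty(0)\ne1$. The convolution term converges by dominated convergence, so $\rho_\infty$ solves \eqref{rho} on $\R$. Fatou's lemma gives $1-\rho_\infty\in H^1(\R)$. By \cite[Proposition 2.4]{dLLM1}, the function
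\[
u=\rho_\infty\exp\Big(\frac{ic}2\int_0^x(\rho_\infty^{-2}-1)\Big)
\]
belongs to $\boE(\R)$ and solves \eqref{S}. It is the desired soliton. The two special cases in Theorem~\ref{thm:lower} hold because $c^4/(c^2+\xi^2)$ is at most $c^2$ and is increasing in $c$.
\end{proof}

\section{General potentials}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
On the open set $\{(c,v)\in(0,c_L)\times H^2(\R):v<1,\ v\ne0\}$, let $\mathcal F(c,v)\in L^2(\R)$ be the difference of the two sides of \eqref{rho}, for $\rho=1-v$. By \cite[Section 2]{dLLM1}, the speeds in $(0,c_L)$ that carry a soliton form the projection of $\mathcal Z=\mathcal F^{-1}(0)$ onto the first coordinate.

The map $\mathcal F$ is real analytic. Up to sign, $\partial_v\mathcal F$ is the sum of the invertible multiplier $M$ and of terms that involve multiplication by a function in $H^1(\R)$. These terms are compact from $H^2$ to $L^2$, so $\partial_v\mathcal F$ is Fredholm.

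By Lyapunov--Schmidt reduction, $\mathcal Z$ is locally homeomorphic to a finite-dimensional real analytic set. Such sets can be triangulated \cite{Lo}, so $\mathcal Z$ is locally connected. Being separable, it has countably many components. Its projection is therefore a countable union of points and intervals. This union has full measure by \cite[Theorem 1.1]{dLLM1}, and so has the union of the interiors of these intervals.
\end{proof}

\section{Proofs of the examples}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
In (i) and (ii), $\wh\W$ is Lipschitz, nonnegative and nonincreasing on $(0,\infty)$, so Theorem~\ref{thm:cone} applies. The values of $c_L$ are obtained by minimizing $\xi^2+2\wh\W$.

In (iii), with $t=\xi^2$,
\[
3\wh\W-\xi\wh\W'=(3+24t-4847t^2+161220t^3)\,e^{-30t}.
\]
For $t\ge0$, we have $4847t^2-161220t^3\le4\cdot4847^3/(27\cdot161220^2)<1$. So \eqref{H1} holds, and Theorem~\ref{thm:cone} applies again.

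In (iv), the second moment is $\lambda^2/3\le1$, and we use Theorem~\ref{thm:pos}. In (v), $\wh\W=2-\cos(\lambda\xi)\ge1$, and we use Theorem~\ref{thm:lower} with $\sigma=1$.
\end{proof}

\end{document}
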